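\documentclass[11pt,oneside]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Partitions of unbalanced bipartites]{A short proof of the asymptotic formulae for partitions of unbalanced bipartites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bureaux's asymptotic formulae for the number of partitions of a vector $(n_1,n_2)$ with $n_1=O(\sqrt{n_2})$. Partitions with and without zero components are handled together, by Cauchy's formula and dominated convergence. An integration by parts shows in addition that the hypothesis $\log n_2=o(n_1)$ can be dropped.
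\end{abstract}

\maketitle

\section{Introduction}

How much analysis does it take to count the partitions of a vector with two integer components, one of them far larger than the other? For ordinary integers, rather little is needed. The formula
\[
    p(n)\sim\frac{1}{4n\sqrt3}\exp\left\{\pi\sqrt{\frac{2n}{3}}\right\}
\]
of Hardy and Ramanujan~\cite{HR} came out of the circle method, but Newman~\cite{Newman} later deduced it from two elementary estimates of the generating function: an approximation near the point $1$ and an upper bound elsewhere.

For vectors $(n_1,n_2)$, the first asymptotic formulae are those of Auluck~\cite{Auluck}, who considered the case where $n_1$ is fixed and the case $n_1\asymp n_2$. Nanda~\cite{Nanda} carried the former to $n_1=o(n_2^{1/4})$, and Wright~\cite{Wright} carried the latter to the region where $\log n_1/\log n_2$ stays in a compact subset of $(\frac12,2)$. Robertson~\cite{Robertson} reached $n_1=o(n_2^{1/3})$ for partitions without zero components. In 2014, Bureaux~\cite{Bureaux} obtained formulae valid up to and including the critical regime $n_1\asymp\sqrt{n_2}$.

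Bureaux's proof, the only one we know, is probabilistic. It expands the logarithm of the generating function and its derivatives by a Mellin transform, estimates a covariance matrix and a Lyapunov ratio, and feeds these into a local limit theorem of Berry--Esseen type proved for the purpose. It is written out for partitions without zero components, with indications for the general case.

The present article proves both cases at once, without any of these tools. We approximate the generating function directly at complex points (Proposition~\ref{prop:approx}), so that no derivative of the remainder has to be estimated. We then bound the integrand in Cauchy's formula by a single inequality, valid on the whole torus (Proposition~\ref{prop:decay}). This inequality comes from the parts $(1,k)$ and $(0,k)$ alone. Since it already has the Gaussian scale in both variables, a pointwise limit and dominated convergence finish the proof. The one result we quote is the classical expansion of the generating function of ordinary partitions, which is also used in~\cite{Bureaux} and only enters when zero components are allowed.

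The scheme is that of the saddle-point method, as in Hayman~\cite{Hayman} and Newman~\cite{Newman}. Szekeres~\cite{Szekeres} applied this method to partitions into a bounded number of parts, a two-parameter problem with the same critical scale, which Romik~\cite{Romik} revisited probabilistically. A recent one-variable use of dominated convergence in this context is due to Starr~\cite{Starr}. From~\cite{Bureaux} we keep the choice of the saddle point and the convexity argument for its uniqueness. The idea of bounding the generating function by the first-order terms of its logarithm is found in both~\cite{Newman} and~\cite{Bureaux}. Our contribution is the form of Proposition~\ref{prop:decay}, uniform over the whole range, and the short route it opens to the theorem.

\section{Notations and statement of the results}

We write $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. The notation $x\asymp y$ means that $x=O(y)$ and $y=O(x)$.

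\begin{definition}
For $X\subset\Z_+^2\setminus\{0\}$ and $n=(n_1,n_2)\in\Z_+^2$, let $p_X(n)$ be the number of finite multisets of elements of $X$ with sum $n$.
\end{definition}

The formulae involve the functions
\[
    \Phi(a)=\sum_{r\ge1}\frac{1}{r^2(e^{ra}-1)},\qquad
    \Psi(a)=\sum_{r\ge1}\frac{1}{r(e^{ra}-1)},\qquad
    \overline\Phi(a)=\Phi(a)+\frac{\pi^2}{6},
\]
which are holomorphic for $\re a>0$, and the following functions on $(0,+\infty)$:
\[
    \Theta=-\frac{\Phi'}{\sqrt\Phi},\qquad
    \overline\Theta=-\frac{\overline\Phi'}{\sqrt{\overline\Phi}},\qquad
    \Delta=2\Phi\Phi''-(\Phi')^2,\qquad
    \overline\Delta=2\overline\Phi\,\overline\Phi''-(\overline\Phi')^2.
\]
Limits are taken along a sequence of vectors $n\in\N^2$, whose index we omit.

\begin{theorem}[{Bureaux~\cite[Theorem 2.1]{Bureaux}}]
\label{thm:main}
Let $n_1,n_2\to+\infty$ with $n_1=O(\sqrt{n_2})$ and $\log n_2=o(n_1)$.
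\begin{enumerate}[(i)]
\item The equation $\Theta(\alpha)=n_1/\sqrt{n_2}$ has exactly one root $\alpha>0$, and
\[
    p_{\N^2}(n)\sim\frac1{2\pi}\frac{\Phi(\alpha)}{n_2}\frac{e^{-\frac12\Psi(\alpha)}}{\sqrt{\Delta(\alpha)}}
    \exp\left\{\left(\alpha\Theta(\alpha)+2\sqrt{\Phi(\alpha)}\right)\sqrt{n_2}\right\}.
\]
\item The equation $\overline\Theta(\alpha)=n_1/\sqrt{n_2}$ has exactly one root $\alpha>0$, and
\[
    p_{\Z_+^2\setminus\{0\}}(n)\sim\frac1{(2\pi)^{\frac32}}\left(\frac{\overline\Phi(\alpha)}{n_2}\right)^{\frac54}
    \frac{e^{\frac12\Psi(\alpha)}}{\sqrt{\overline\Delta(\alpha)}}
    \exp\left\{\left(\alpha\overline\Theta(\alpha)+2\sqrt{\overline\Phi(\alpha)}\right)\sqrt{n_2}\right\}.
\]
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{sec:approx} to~\ref{sec:integral}. Section~\ref{sec:log}, on which it does not depend, adds the following complement.

\begin{theorem}
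\label{thm:nolog}
Theorem~\ref{thm:main} remains true without the hypothesis $\log n_2=o(n_1)$.
\end{theorem}

For such small values of $n_1$, explicit formulae were already available from Nanda and Robertson. The interest of Theorem~\ref{thm:nolog} is that one argument covers the entire range.

To treat the two cases together, set $\eps=0$ if $X=\N^2$ and $\eps=1$ if $X=\Z_+^2\setminus\{0\}$, and put
\[
    F=\Phi+\eps\frac{\pi^2}{6},\qquad T=-\frac{F'}{\sqrt F},\qquad D=2FF''-(F')^2.
\]
With $\alpha$ and $\beta$ defined by
\begin{equation}
\label{eq:saddle}
    T(\alpha)=\frac{n_1}{\sqrt{n_2}},\qquad \beta=\sqrt{\frac{F(\alpha)}{n_2}},
\end{equation}
both formulae of Theorem~\ref{thm:main} read
\begin{equation}
\label{eq:goal}
    p_X(n)\sim\frac{\beta^2}{2\pi\sqrt{D(\alpha)}}\left(\frac{\beta}{2\pi}\right)^{\eps/2}
    \exp\left\{\left(\eps-\tfrac12\right)\Psi(\alpha)+\alpha n_1+2\beta n_2\right\}.
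\end{equation}

\section{Approximation of the generating function}
\label{sec:approx}

For $\re a>0$ and $\re b>0$, let
\[
    Z(a,b)=\sum_{n\in\Z_+^2}p_X(n)e^{-an_1-bn_2}=\prod_{x\in X}\frac1{1-e^{-ax_1-bx_2}}.
\]
Expanding the logarithm of each factor and summing over $x$ gives the absolutely convergent series
\begin{equation}
\label{eq:logZ}
    \log Z(a,b)=\sum_{x\in X}\sum_{r\ge1}\frac{e^{-r(ax_1+bx_2)}}{r}
    =\sum_{r\ge1}\frac{1}{r(e^{ra}-1)(e^{rb}-1)}+\eps\bigl(\Psi(a)+\Psi(b)\bigr).
\end{equation}
The function $e^{\Psi(b)}=\prod_{k\ge1}(1-e^{-kb})^{-1}$ generates ordinary partitions. Dedekind's formula $\eta(-1/z)=\sqrt{-iz}\,\eta(z)$ \cite[Theorem 3.1]{Apostol}, taken at $z=ib/2\pi$, states that
\begin{equation}
\label{eq:eta}
    \Psi(b)=\frac{\pi^2}{6b}+\frac12\log\frac{b}{2\pi}-\frac{b}{24}+\Psi\left(\frac{4\pi^2}{b}\right)\qquad(\re b>0),
\end{equation}
with the principal logarithm. We only need the first two terms, which can also be obtained from Riemann sums~\cite{Newman}.

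\begin{proposition}
\label{prop:approx}
Fix $\alpha_0>0$. Uniformly for $\re a\ge\alpha_0$ and $b\neq0$ in the sector $|\im b|\le\re b$,
\[
    \log Z(a,b)=\frac{F(a)}{b}+\left(\eps-\tfrac12\right)\Psi(a)+\frac\eps2\log\frac{b}{2\pi}+O(|b|).
\]
\end{proposition}

\begin{proof}
In the sector, $\frac1{e^w-1}=\frac1w-\frac12+O(|w|)$. This is Taylor's formula for $|w|\le1$, and every term is bounded for $|w|\ge1$. Taking $w=rb$, we see that the last series in~\eqref{eq:logZ} equals
\[
    \frac{\Phi(a)}{b}-\frac{\Psi(a)}2+O\Biggl(|b|\sum_{r\ge1}\frac1{e^{r\alpha_0}-1}\Biggr).
\]
If $\eps=1$, we also use~\eqref{eq:eta}. Its last term is $O(|b|)$, because $|\Psi(w)|\le\Psi(\re w)\le\pi^2/(6\re w)$ and $\re(1/b)\ge1/(\sqrt2\,|b|)$.
\end{proof}

\section{Calibration of the saddle point}
\label{sec:saddle}

Each function $H$ among $\Phi,-\Phi',\Phi'',-\Phi''',\Psi,-\Psi'$ is a power series in $e^{-a}$ with non-negative coefficients and lowest term $e^{-a}$. Hence $e^yH(y)$ is decreasing in $y>0$ and at least $1$. For any fixed $\alpha_0>0$, it follows that
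\begin{equation}
\label{eq:size}
    |H(y+is)|\le H(y)\asymp e^{-y}\qquad(y\ge\alpha_0,\ s\in\RR).
\end{equation}

\begin{lemma}
\label{lem:T}
On $(0,+\infty)$, we have $(F')^2\le FF''$, and $T$ decreases strictly from $+\infty$ to $0$.
\end{lemma}

\begin{proof}
Since $F(y)=\sum_{j\ge0}c_je^{-jy}$ with $c_j\ge0$, the inequality is that of Cauchy--Schwarz. It gives $D>0$, so $T'=-D/(2F^{3/2})<0$. As $y\to+\infty$, \eqref{eq:size} gives $T(y)=O(e^{-y/2})$. As $y\to0$, we have $\Phi(y)\to+\infty$, and $T\ge\Phi/\sqrt{\Phi+\pi^2/6}$ because $-F'\ge\Phi$.
\end{proof}

The equations~\eqref{eq:saddle} therefore determine $\alpha$ and $\beta$, and they are equivalent to
\[
    n_1=-\frac{F'(\alpha)}{\beta},\qquad n_2=\frac{F(\alpha)}{\beta^2}.
\]
From now on we assume that $n_1\to+\infty$ and $n_1=O(\sqrt{n_2})$. Then $T(\alpha)$ is bounded, so $\alpha$ stays above some $\alpha_0>0$, on which all constants may depend. It follows that $F(\alpha)$ is bounded and $\beta\to0$, and we may suppose $\beta\le1$. Define
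\[
    A=\frac{F''(\alpha)}{\beta},\qquad B=\frac{F(\alpha)}{\beta}=\beta n_2,\qquad \rho=\frac{n_1}{\sqrt{AB}}.
\]
Lemma~\ref{lem:T} shows that $0<\rho\le1$, and~\eqref{eq:size} gives
\begin{equation}
\label{eq:orders}
    A\asymp\frac{e^{-\alpha}}{\beta}\asymp n_1,\qquad B\asymp\frac{e^{-\alpha}+\eps}{\beta}.
\end{equation}
In particular $n_1=O(B)$, and both $A$ and $B$ tend to infinity.

\section{The Cauchy integral and its evaluation}
\label{sec:integral}

Cauchy's formula for the coefficients of $Z$ reads
\begin{equation}
\label{eq:cauchy}
    p_X(n)=\frac{Z(\alpha,\beta)e^{\alpha n_1+\beta n_2}}{4\pi^2}\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}f(s,t)\,ds\,dt,
\end{equation}
where
\[
    f(s,t)=\frac{Z(\alpha+is,\beta+it)}{Z(\alpha,\beta)}\,e^{i(n_1s+n_2t)}.
\]
We split the integral as $I+J$, where $I$ comes from $|t|\le\beta$ and $J$ from $\beta<|t|\le\pi$.

\subsection{A bound on the whole torus}

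\begin{proposition}
\label{prop:decay}
There is a constant $c>0$ such that, for all $s,t\in[-\pi,\pi]$,
\[
    |f(s,t)|\le\exp\left\{-cAs^2-cB\min\left(1,\frac{t^2}{\beta^2}\right)\right\}.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:logZ},
\[
    -\log|f(s,t)|=\sum_{x\in X}\sum_{r\ge1}\frac{e^{-r(\alpha x_1+\beta x_2)}}{r}\bigl(1-\cos(rsx_1+rtx_2)\bigr).
\]
All terms are non-negative. We keep those with $r=1$, $x_1\le1$ and $x_2\ge1$, and obtain
\begin{equation}
\label{eq:keep}
    -\log|f(s,t)|\ge e^{-\alpha}S(s,t)+\eps S(0,t),
\end{equation}
where
\[
    S(s,t)=\sum_{k\ge1}e^{-\beta k}\bigl(1-\cos(s+kt)\bigr)=\frac1{e^\beta-1}-\re(e^{-is}w),
    \qquad w=\frac1{e^{\beta+it}-1}.
\]
As $t$ varies, $w$ moves on a circle: the number
\[
    (e^{2\beta}-1)w-1=e^\beta\,\frac{e^\beta-e^{it}}{e^{\beta+it}-1}
\]
has modulus $e^\beta$. Thus $(e^{2\beta}-1)\re(e^{-is}w)\le\cos s+e^\beta$, which gives
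\[
    S(s,t)\ge\frac{1-\cos s}{e^{2\beta}-1}\asymp\frac{s^2}{\beta}.
\]
On the other hand, $|w|^{-2}=(e^\beta-1)^2(1+y)$ with $y=2e^\beta(1-\cos t)/(e^\beta-1)^2\asymp t^2/\beta^2$, so
\[
    S(s,t)\ge\frac1{e^\beta-1}-|w|=\frac{1-(1+y)^{-1/2}}{e^\beta-1}\asymp\frac1\beta\min\left(1,\frac{t^2}{\beta^2}\right).
\]
Insert the average of these two bounds in~\eqref{eq:keep} and apply~\eqref{eq:orders}.
\end{proof}

\begin{remark}
The circle is what makes the bound uniform as $\alpha\to+\infty$. Summing over all $x_1\ge1$ and then taking the modulus, as in the proof of \cite[Proposition 6.5]{Bureaux}, leads to the difference $(e^\alpha-1)^{-1}-|e^\alpha-e^{is}|^{-1}$. For fixed $s\ne0$, this is taken there to have order $e^{-\alpha}$, whereas its order is $e^{-2\alpha}$. Proposition~\ref{prop:decay} supplies the estimate needed at that place.
\end{remark}

\subsection{The Gaussian limit}

\begin{proposition}
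\label{prop:central}
We have $I\sim\dfrac{2\pi\beta^2}{\sqrt{D(\alpha)}}\asymp\dfrac{\beta}{\sqrt{AB}}$.
\end{proposition}

\begin{proof}
Substitute $s=u/\sqrt A$ and $t=\beta\tau$ with $\tau=v/\sqrt B$. Then $I=\frac{\beta}{\sqrt{AB}}\iint_{\RR^2}g$, where $g(u,v)=f(s,t)$ if $|u|\le\pi\sqrt A$ and $|v|\le\sqrt B$, and $g(u,v)=0$ otherwise.

Fix $(u,v)$, so that $s\to0$ and $\tau\to0$. By~\eqref{eq:size}, we have $\Psi(\alpha+is)-\Psi(\alpha)\to0$. Proposition~\ref{prop:approx}, applied at $(\alpha+is,\beta(1+i\tau))$ and at $(\alpha,\beta)$, therefore gives
\[
    \log f(s,t)=\frac{F(\alpha+is)}{\beta(1+i\tau)}-B+in_1s+iB\tau+o(1).
\]
By Taylor's formula, \eqref{eq:size} and~\eqref{eq:orders},
\[
    \frac{F(\alpha+is)}{\beta}=B-in_1s-\frac{As^2}2+O(A|s|^3),
\]
and $A|s|^3=|u|^3/\sqrt A\to0$. Over the common denominator $1+i\tau$, the constant and linear terms cancel exactly, leaving
\[
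    \log f(s,t)=-\frac{\frac12As^2+n_1s\tau+B\tau^2}{1+i\tau}+o(1)=-Q(u,v)+o(1),
\]
where $Q(u,v)=\frac12u^2+\rho uv+v^2$. Hence $g-e^{-Q}\to0$ pointwise.

Now $|g|\le e^{-c(u^2+v^2)}$ by Proposition~\ref{prop:decay}, and $Q\ge\frac18(u^2+v^2)$ because $|\rho uv|\le\frac38u^2+\frac23v^2$. Dominated convergence yields
\[
    \iint_{\RR^2}g=\iint_{\RR^2}e^{-Q}+o(1)=\frac{2\pi}{\sqrt{2-\rho^2}}+o(1).
\]
The result follows, since $1\le2-\rho^2\le2$ and $AB(2-\rho^2)=2AB-n_1^2=D(\alpha)/\beta^2$.
\end{proof}

\subsection{Proof of the main theorem}

Proposition~\ref{prop:decay} gives $J=O(e^{-cB}/\sqrt A)$. By Proposition~\ref{prop:central} and $1/\beta=n_2/B$,
\begin{equation}
\label{eq:J}
    \frac JI=O\left(\frac{\sqrt B}{\beta}\,e^{-cB}\right)=O\left(n_2e^{-cB}\right).
\end{equation}
This tends to $0$, because $\log n_2=o(n_1)$ and $n_1=O(B)$. Thus $I+J\sim2\pi\beta^2/\sqrt{D(\alpha)}$. Finally, Proposition~\ref{prop:approx} and $F(\alpha)/\beta=\beta n_2$ give
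\[
    Z(\alpha,\beta)\sim\left(\frac\beta{2\pi}\right)^{\eps/2}\exp\left\{\beta n_2+\left(\eps-\tfrac12\right)\Psi(\alpha)\right\}.
\]
Substituting these two estimates in~\eqref{eq:cauchy} gives~\eqref{eq:goal}, which proves both parts of Theorem~\ref{thm:main}.\qed

\section{Removal of the logarithmic condition}
\label{sec:log}

The hypothesis $\log n_2=o(n_1)$ served only to show that $J=o(I)$. We now obtain this without it.

\begin{proof}[Proof of Theorem~\ref{thm:nolog}]
If $\eps=1$, then $B=\sqrt{F(\alpha)n_2}\ge\sqrt{n_2}$, and~\eqref{eq:J} is enough.

Let $\eps=0$, and write $a=\alpha+is$ and $b=\beta+it$. Differentiating~\eqref{eq:logZ} and applying Parseval's identity to $(e^{rb}-1)^{-1}=\sum_{k\ge1}e^{-krb}$, we get
\[
    \int_0^{2\pi}|\partial_b\log Z(a,b)|\,dt
    \le\sum_{r\ge1}\frac1{e^{r\alpha}-1}\int_0^{2\pi}\frac{e^{r\beta}\,dt}{|e^{rb}-1|^2}
    =\sum_{r\ge1}\frac{\pi}{(e^{r\alpha}-1)\sinh(r\beta)}.
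\]
This is at most $\pi\Psi(\alpha)/\beta$, which is $O(B)$ by~\eqref{eq:size} and~\eqref{eq:orders}.

By periodicity, we may let $t$ range over $[\beta,2\pi-\beta]$ in $J$. There $|f|\le e^{-cAs^2-cB}$ by Proposition~\ref{prop:decay}. We integrate by parts, integrating the factor $e^{in_2t}$ of $f$ and differentiating $Z$:
\[
    \left|\int_\beta^{2\pi-\beta}f(s,t)\,dt\right|
    \le\frac{e^{-cAs^2-cB}}{n_2}\left(2+\int_0^{2\pi}|\partial_b\log Z(a,b)|\,dt\right)
    =O\left(\beta e^{-cAs^2-cB}\right),
\]
since $B/n_2=\beta$. Integration in $s$ gives $J=O(\beta e^{-cB}/\sqrt A)$. Hence $J/I=O(\sqrt B\,e^{-cB})$, which tends to $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Apostol}
T.~M. Apostol, \emph{Modular Functions and Dirichlet Series in Number Theory}, 2nd ed., Graduate Texts in Mathematics 41, Springer, 1990.

\bibitem{Auluck}
F.~C. Auluck, \emph{On partitions of bipartite numbers}, Proc. Cambridge Philos. Soc. \textbf{49} (1953), 72--83.

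\bibitem{Bureaux}
J.~Bureaux, \emph{Partitions of large unbalanced bipartites}, Math. Proc. Cambridge Philos. Soc. \textbf{157} (2014), 469--487. We refer to the version arXiv:1401.8169.

\bibitem{HR}
G.~H. Hardy and S.~Ramanujan, \emph{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. (2) \textbf{17} (1918), 75--115.

\bibitem{Hayman}
W.~K. Hayman, \emph{A generalisation of Stirling's formula}, J. Reine Angew. Math. \textbf{196} (1956), 67--95.

\bibitem{Nanda}
V.~S. Nanda, \emph{Bipartite partitions}, Proc. Cambridge Philos. Soc. \textbf{53} (1957), 273--277.

\bibitem{Newman}
D.~J. Newman, \emph{A simplified proof of the partition formula}, Michigan Math. J. \textbf{9} (1962), 283--287.

\bibitem{Robertson}
M.~M. Robertson, \emph{Asymptotic formulae for the number of partitions of a multi-partite number}, Proc. Edinburgh Math. Soc. (2) \textbf{12} (1960), 31--40.

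\bibitem{Romik}
D.~Romik, \emph{Partitions of $n$ into $t\sqrt n$ parts}, European J. Combin. \textbf{26} (2005), 1--17.

\bibitem{Starr}
S.~Starr, \emph{Large deviations for the d'Arcais numbers}, preprint (2026), arXiv:2601.07103.

\bibitem{Szekeres}
G.~Szekeres, \emph{Some asymptotic formulae in the theory of partitions (II)}, Quart. J. Math. Oxford (2) \textbf{4} (1953), 96--111.

\bibitem{Wright}
E.~M. Wright, \emph{Partitions of large bipartites}, Amer. J. Math. \textbf{80} (1958), 643--658.

\end{thebibliography}

\end{document}
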